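\documentclass[letterpaper,11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[ruled,vlined,linesnumbered]{algorithm2e}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newcommand{\header}[1]{\smallskip\noindent\textbf{#1}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\din}{d_{\mathrm{in}}}
\newcommand{\dout}{d_{\mathrm{out}}}
\newcommand{\Din}{\Delta_{\mathrm{in}}}
\newcommand{\Dout}{\Delta_{\mathrm{out}}}
\newcommand{\jump}{\textup{\textsc{jump}}}
\newcommand{\parent}{\textup{\textsc{parent}}}
\newcommand{\child}{\textup{\textsc{child}}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cV}{\mathcal{V}}

\title{Local Computation of PageRank Needs Memory:\\ Optimal Time--Space Tradeoffs}
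\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study how much memory is needed to estimate the PageRank score of one node in a directed graph with $n$ nodes and $m$ edges. Monte Carlo simulation takes $O(n)$ time and $O(1)$ words. The optimal time is $\Theta(n^{1/2}m^{1/4})$, as shown by Wang, Wei, Wen, and Yang (STOC '24), but the algorithms that attain it store polynomially many nodes.

We give an algorithm that uses $O(S)$ words and $O(n/S+n^{1/2}m^{1/4})$ expected time, for every $S$. This tradeoff is optimal up to constant factors, at every density, among algorithms that only compare node identifiers for equality. Our main result is an unconditional lower bound for \emph{arbitrary} algorithms in the arc-centric graph-access model with adversarial $O(\log n)$-bit identifiers. With $S$ bits of memory, they need $\Omega\big(\min(n,(nm)^{3/7})/(S\log n)\big)$ queries, even if they query adaptively, reread the graph, and compute and hash for free. Hence the complexity is $\widetilde\Theta(n/S+n^{1/2}m^{1/4})$ whenever $m\ge n^{4/3}$, and there Monte Carlo simulation is near-optimal among algorithms with polylogarithmic memory. For every $m\le n^{2-\Omega(1)}$, the optimal running time requires polynomial memory.
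\end{abstract}

\section{Introduction}

Local graph algorithms are meant for graphs that are too large to read. A standard test case is to estimate the \emph{PageRank} score $\pi(t)$ of a given node $t$~\cite{BP98}, and the running time of this task is now well understood. Bressan, Peserico, and Pretto~\cite{BPP23} gave the first algorithms that are sublinear on all directed graphs. Wang, Wei, Wen, and Yang~\cite{WWWY24} proved that the bidirectional estimator \texttt{BiPPR}~\cite{LBG16} runs in $O(n^{1/2}m^{1/4})$ time and that this is optimal. Later work settled the case of small in-degrees~\cite{TWWY26} and proved instance-optimality on almost all graphs~\cite{TW25}.

These algorithms explore backward from $t$, store what they find, and wait for forward random walks to hit the stored nodes. Their analyses bound the memory only by the running time, which is $n^{3/4}$ on sparse graphs. Plain Monte Carlo simulation needs just a node and a few counters, but takes $\Theta(n)$ time. So it is natural to ask whether the speedup comes from bidirectional access alone, or whether it has to be paid for with memory.

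There are reasons for caution in both directions. Birthday-type algorithms can often drop their tables by using Pollard's rho method, and for element distinctness this beats the comparison-based lower bound~\cite{BCM13}. Meanwhile, polynomial time--space lower bounds are rare when the output is a single number and the input can be reread. We show that for PageRank the memory is necessary, and we determine how much time it buys.

\subsection{Problem Formulations}

The input is a directed graph with $n$ nodes and $m$ edges in which every node has a child, and a target node $t$. The algorithm knows $n$ and $m$. It can ask for the degrees of a node, for its $i$-th parent or child, and for a uniformly random node ($\jump$). Nodes carry arbitrary $O(\log n)$-bit identifiers. The goal is to output a $(1\pm c)$-approximation of $\pi(t)$ with probability at least $2/3$. The error $c$ and the decay factor $\alpha$ are constants. We write $D=\min(\Din,\Dout,\sqrt m)$, where $\Din$ and $\Dout$ are the largest in-degree and out-degree.

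We consider two ways of limiting memory, defined in Section~\ref{sec:model}. An \emph{equality-based} algorithm holds at most $S$ nodes at a time and can tell which of them are equal. An \emph{unrestricted} algorithm keeps $S$ bits between queries and may do anything with them.

\subsection{Our Results}

Our first result interpolates between Monte Carlo simulation and \texttt{BiPPR}.

\begin{theorem}\label{thm:upper}
For every integer $S\ge1$, one can compute a $(1\pm c)$-approximation of $\pi(t)$ with probability at least $9/10$ using $O(S)$ words of memory and $O\big(n/(c^2S)+\sqrt{nD}/c\big)$ expected time. The algorithm does not need to know $D$.
\end{theorem}

\noindent
Thus $O(n^{1/2}/m^{1/4})$ words suffice for the optimal time $O(n^{1/2}m^{1/4})$. On sparse graphs this is $n^{1/4}$ words for time $n^{3/4}$. Like Monte Carlo simulation and \texttt{BiPPR}, the algorithm is equality-based, and within this class it cannot be improved in terms of $n$, $m$, and $S$.

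\begin{theorem}[Informal]\label{thm:eq-informal}
For all $n\le m\le n^2$, an equality-based algorithm that holds $S$ nodes needs $\Omega(n/S+n^{1/2}m^{1/4})$ queries to estimate $\pi(t)$ within a constant factor.
\end{theorem}

\noindent
The formal statement is Theorem~\ref{thm:eq}. It leaves open whether sketches, Bloom filters, or cycle finding could do better. Our main theorem covers all such methods.

\begin{theorem}[Informal]\label{thm:main-informal}
For all $n\le m\le n^2$, an unrestricted algorithm with $S\ge\log n$ bits needs
\[
\Omega\left(\frac{\min\big(n,(nm)^{3/7}\big)}{S\log n}+n^{1/2}m^{1/4}\right)
\]
queries to estimate $\pi(t)$ within a constant factor.
\end{theorem}

\noindent
The formal statement is Theorem~\ref{thm:main}. In both lower bounds the second term is that of~\cite{WWWY24}, and the first is new. We know of no earlier bound for this problem that depends on memory.

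For $m\ge n^{4/3}$, Theorems~\ref{thm:upper} and~\ref{thm:main-informal} match up to a factor $O(\log^2n)$ for every $S$. In this range, polylogarithmic memory forces $\widetilde\Omega(n)$ queries, and the least memory that allows time $\widetilde O(n^{1/2}m^{1/4})$ is $\widetilde\Theta(n^{1/2}/m^{1/4})$. For $m=\Theta(n)$, polylogarithmic memory forces $\widetilde\Omega(n^{6/7})$ queries, against $\Theta(n^{3/4})$ with unlimited memory.

\header{What remains open.}
For $m<n^{4/3}$ we prove the tight tradeoff only for equality-based algorithms. Our lower bounds do not track $\Din$ and $\Dout$. Also, Theorem~\ref{thm:main-informal} uses the fact that identifiers cannot be enumerated, which is the setting in which $\jump$ is needed. It does not apply if the nodes are promised to be numbered $1,\dots,n$.

\subsection{Technical Overview}

For the upper bound, we keep the residues of backward push in a Misra--Gries table~\cite{MG82}. When the table fills up, we cut a layer of height $\mu$ off its entries and estimate the contribution of that layer immediately, with a number of walks proportional to $\mu$. Each cut removes mass at least $S\mu$, so these heights sum to $O(n\pi(t)/S)$.

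Our hard instances contain many \emph{gates} that look alike. Most gates are \emph{heavy}, meaning that many nodes flow into them. A few gates are parents of $t$, and $\pi(t)$ is large exactly when one of these is heavy. We call such a gate the \emph{needle}. Checking either property on a given gate is expensive. However, $\jump$ produces a stream of random heavy gates, and the parent list of $t$ can be read at will. The algorithm must decide whether the stream meets the list.

Two obstacles arise for unrestricted algorithms. The needle appears in the stream many times, and its list entry is read many times, so we must show that the algorithm \emph{forgets} it. Moreover, the memory may hold arbitrary information about the list, so streaming lower bounds do not apply directly.

We compare the execution with one in which the needle never appears. In the analysis only, we mark $\tau$ random parents of $t$ and $\tau$ random heavy gates, and we cut the execution whenever it comes across a new marked gate. Within one piece, the two kinds of marked gates are interchangeable. A union bound over memory states then shows that the algorithm is barely more sensitive to the marked parents than to the marked heavy gates. The latter are typical stream elements, and $S$ bits have total sensitivity $O(S)$ to all stream elements together. We measure sensitivity in squared Hellinger distance, which can be added over the pieces.

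\subsection{Paper Organization}

Section~\ref{sec:prelim} sets up the models and tools, and Section~\ref{sec:related} reviews related work. Section~\ref{sec:upper} proves the upper bound. Section~\ref{sec:instance} builds the hard instances, which Sections~\ref{sec:eq} and~\ref{sec:main} use for the two lower bounds. Appendix~\ref{sec:deferred} contains the deferred proofs.

\section{Preliminaries and Notations}\label{sec:prelim}

We write $[k]=\{1,\dots,k\}$, and $\log$ has base $2$.

\subsection{PageRank and PPR}

A discounted walk stops with probability $\alpha$ before each step, and otherwise moves to a uniformly random child. The Personalized PageRank (PPR) score $\pi(s,v)$ is the probability that a walk from $s$ stops at $v$, and $\pi(v)=\frac1n\sum_s\pi(s,v)\ge\alpha/n$. One can sample from $\pi$ in $O(1)$ expected time and $O(1)$ words. Conditioning on the last step gives
\begin{equation}\label{eq:rec}
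\pi(s,v)=\alpha\mathbf 1\{s=v\}+(1-\alpha)\sum_{u\to v}\frac{\pi(s,u)}{\dout(u)}.
\end{equation}

\subsection{The Graph-Access and Memory Models}\label{sec:model}

The \emph{arc-centric} oracle answers the \emph{local} queries $\textsc{indeg}(v)$, $\textsc{outdeg}(v)$, $\parent(v,i)$, and $\child(v,i)$. It also answers $\jump()$, with a fresh uniformly random node. Nodes are passed by their identifiers, and a query with an invalid identifier or index returns $\bot$.

An \emph{equality-based algorithm with $S$ registers} keeps nodes in $S$ registers, which initially hold $t$. A query takes its node argument from a register and writes a returned node to a register. Registers can be copied. The algorithm sees numerical answers and sees which registers hold equal nodes, but it does not see identifiers. Its other memory is unlimited.

An \emph{unrestricted algorithm with $S$ bits} has a state in $\{0,1\}^S$. Its next query is any function of the state and the step number. Its next state is any function of these and the answer. The output is a function of the last state. All these functions may depend on an unlimited read-only random string.

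\subsection{Known Results and Tools}

\begin{fact}[{\cite[proof of Theorem 1.1]{WWWY24}}]\label{fact:cost}
$\sum_v\pi(v,t)(1+\din(v))=O(n\pi(t)D)$.
\end{fact}

\noindent
The $\sqrt m$ bound is proved there by Cauchy--Schwarz, and the $\Din$ bound is immediate. The $\Dout$ bound follows by summing $\sum_{v:u\to v}\pi(v,t)\le\dout(u)\pi(u,t)/(1-\alpha)$ over $u$.

\begin{fact}[{\cite[Theorem 7.1]{WWWY24}}]\label{fact:lower}
For $n\le m\le n^2$, estimating $\pi(t)$ within a constant factor with probability $2/3$ takes $\Omega(n^{1/2}m^{1/4})$ expected queries on some graph with $\Theta(n)$ nodes and $\Theta(m)$ edges, regardless of memory.
\end{fact}

\noindent
This is stated for algorithms that query only nodes they have seen. It holds in our model too, since random identifiers of $4\lceil\log n\rceil$ bits are guessed with probability $o(1)$.

The squared Hellinger distance is $h^2(P,Q)=\frac12\sum_x(\sqrt{P(x)}-\sqrt{Q(x)})^2$. Its square root is a metric, and $h^2$ is at most the total variation distance. It does not increase when the same randomized map is applied to both arguments. The next two lemmas are forms of known principles: Jayram's subadditivity of Hellinger distance~\cite{Jay09}, and the level-one inequality (compare~\cite{Sha14,BGMNW16}). We prove both in Appendix~\ref{sec:deferred}.

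\begin{lemma}\label{lem:chain}
Consider two finite Markov chains with the same initial state and kernels $K,K'$, run for $L$ steps. Let $\delta=\E\sum_{i<L}h^2(K(X_i,\cdot),K'(X_i,\cdot))$, where $(X_i)$ is the first chain. Then the laws of the two paths are within total variation distance $10\sqrt\delta$.
\end{lemma}

\begin{lemma}\label{lem:level}
Fix an alphabet $\Sigma$ with $|\Sigma|\ge2\tau$ and a randomized function on $\Sigma^\tau$ with at most $2^L$ possible values. Let $Q$ be the law of its value on a uniform input, and let $P_v$ be the law on a uniform input from $(\Sigma\setminus\{v\})^\tau$. Then $\sum_{v\in\Sigma}h^2(P_v,Q)\le2L$.
\end{lemma}

\section{Related Work}\label{sec:related}

\subsection{Estimating Single-Node PageRank}

Backward push is due to Andersen et al.~\cite{ABC08}, and its combination with Monte Carlo simulation in \texttt{BiPPR} is due to Lofgren, Banerjee, and Goel~\cite{LBG16}. The bounds in~\cite{BPP23,WWWY24,TWWY26,TW25} concern time and queries only. We take two ideas from~\cite{WWWY24}: choosing the push threshold under a doubling budget, and hiding an important parent among many parents of large out-degree. For clusterable undirected graphs, Shen, Zhu, Peng, and Huang~\cite{SZPH26} trade memory for time by counting random-walk collisions in batches.

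\subsection{Time--Space Lower Bounds}

The equality-based model is in the spirit of jumping automata on graphs~\cite{CR80}. For general branching programs with one output bit, the known tradeoffs give only slightly superlinear time~\cite{BSSV03}. Polynomial tradeoffs are known when the input arrives as random samples. Examples are the hide-and-seek problem~\cite{Sha14}, the needle problem~\cite{LZ23,BGL24}, and the random-query model~\cite{RZ20,Din24}. In the last model, Garg, He, and Papakonstantinou~\cite{GHP26} prove a query--memory tradeoff for correlation clustering and propose studying such tradeoffs for other graph problems.

Our algorithms receive random samples and also make arbitrary adaptive adjacency queries. We handle the latter by treating the memory state as advice about the graph and taking a union bound over it, as in~\cite{BC82,Yao90}.

\section{Backward Push with Bounded Memory}\label{sec:upper}

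This section proves Theorem~\ref{thm:upper}. Let $W=n\pi(t)\ge\alpha$, and assume without loss of generality that $S\le n$. A word holds an identifier or a number.\footnote{We describe the algorithm with exact arithmetic. Precision $O(\log n)$ suffices: a run below makes $O(n^3)$ increments, so rounding them down to multiples of $n^{-6}$ changes the mean of the estimate by $O(n^{-3})$.}

Algorithm~\ref{alg:push} is backward push with a table of at most $2S$ residues. Evicting by the median, which makes updates take amortized constant time, follows~\cite{ABL17}. Ties and the order of pushes are decided by insertion order, so the procedure is deterministic. A hash table serves only to speed up equality tests.

\begin{algorithm}[ht]
\DontPrintSemicolon
\caption{$\texttt{BoundedPush}(t,\epsilon,S)$}\label{alg:push}
$r\gets$ a table with the single entry $r(t)=1$;\quad $A\gets0$\;
\While{\textup{some entry has $r(v)>\epsilon$}}{
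  $x\gets r(v)$;\quad delete $v$ from the table;\quad $A\gets A+\alpha x$\;
  \For{\textup{each parent $u$ of $v$}}{
    $r(u)\gets r(u)+(1-\alpha)x/\dout(u)$\;
    \lIf{\textup{the table has $2S$ entries}}{$\texttt{Evict}$(the $S$-th largest entry)}
  }
}
\lIf{\textup{the table is nonempty}}{$\texttt{Evict}$(the largest entry)}
\BlankLine
$\texttt{Evict}(\mu)$: let $e(v)=\min(r(v),\mu)$; emit $(e,\mu)$; set $r\gets r-e$; delete zero entries\;
\end{algorithm}

\begin{lemma}\label{lem:push}
For $\epsilon\in(0,1]$, Algorithm~\ref{alg:push} uses $O(S)$ words and $O(WD/\epsilon)$ table operations. If it emits $(e_i,\mu_i)_i$, then
\[
\pi(t)=\frac An+\sum_i\sum_v\pi(v)e_i(v)
\qquad\text{and}\qquad
M:=\sum_i\mu_i\le\frac W{\alpha S}+\epsilon.
\]
\end{lemma}

\begin{proof}
Let $p(s)$ be the total amount added to $A$ by pushes at $s$. It is not stored. Between pushes, every node $s$ satisfies
\[
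\pi(s,t)=p(s)+\sum_v\pi(s,v)\Big(r(v)+\sum_ie_i(v)\Big).
\]
This holds initially, a push preserves it by~\eqref{eq:rec}, and evictions do not change $r+\sum_ie_i$. Averaging over $s$ at the end gives the identity.

The invariant also gives $p(v)\le\pi(v,t)$, so $v$ is pushed at most $\pi(v,t)/(\alpha\epsilon)$ times. By Fact~\ref{fact:cost}, there are $O(WD/\epsilon)$ pushes and increments. An eviction takes time linear in the table size and deletes at least half of the entries, so its cost can be charged to insertions.

An eviction inside the loop has $\sum_ve_i(v)\ge S\mu_i$, and hence contributes at least $\alpha S\mu_i/n$ to $\pi(t)$. These $\mu_i$ therefore sum to at most $W/(\alpha S)$. The eviction after the loop has $\mu_i\le\epsilon$.
\end{proof}

\header{Sampling at rate $\lambda$.}
When $(e,\mu)$ is emitted, we draw $\lfloor\lambda\mu\rfloor$ samples from $\pi$, and one more with probability $\lambda\mu-\lfloor\lambda\mu\rfloor$. A sample $v$ counts as a hit with probability $e(v)/\mu$. We then discard $e$. Let $X$ be the total number of hits and $\hat\pi=A/n+X/\lambda$. As $X$ is a sum of independent indicators, Lemma~\ref{lem:push} gives
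\begin{equation}\label{eq:var}
\E[\lambda\hat\pi]=\theta
\quad\text{and}\quad
\mathrm{Var}[\lambda\hat\pi]\le\theta,
\qquad\text{where }\theta=\lambda\pi(t).
\end{equation}
The expected number of samples is $\lambda M$.

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
Round $j=0,1,\dots$ has budget $B_j=2^j$. First run Algorithm~\ref{alg:push} without sampling for $\epsilon=1,\frac12,\frac14,\dots$. Stop once a value at most $1/n$ is completed or the total number of pushes and increments exceeds $B_j$. The run with $\epsilon=1$ makes no push and always completes. Choose the completed run with the smallest $M$, and call this value $M_j$. If $M_j=0$, return the exact answer $A/n$. Otherwise repeat that run with sampling at rate $\lambda_j=B_j/M_j$, and return $\hat\pi$ if $\lambda_j\hat\pi\ge Y:=80/c^2$. The round takes $O(B_j)$ expected time and $O(S)$ words.

The values $M_j$ do not increase, so $\theta_j=\lambda_j\pi(t)$ at least doubles in each round. By~\eqref{eq:var} and Chebyshev's inequality, an inaccurate value is returned with probability at most
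\[
\sum_{j:\theta_j\le Y/2}\frac{4\theta_j}{Y^2}+\sum_{j:\theta_j>Y/2}\frac1{c^2\theta_j}\le\frac4Y+\frac4{c^2Y}\le\frac1{10}.
\]

By Lemma~\ref{lem:push}, the last completed threshold is either $O(WD/B_j)$ or at most $1/n\le W/(\alpha S)$. Thus $M_j=O(W/S+WD/B_j)$ and
\[
\theta_j=\frac{B_jW}{nM_j}=\Omega\left(\min\left(\frac{B_jS}n,\frac{B_j^2}{nD}\right)\right).
\]
So $\theta_j\ge2Y$ from some budget $B_j=O(n/(c^2S)+\sqrt{nD}/c)$ on. Each such round fails to return with probability at most $4/\theta_j\le1/40$, and the expected cost is a geometric series dominated by this budget.
\end{proof}

\section{The Hard Instances}\label{sec:instance}

Fix the approximation factor $F\ge1$. The construction has integer parameters with
\begin{equation}\label{eq:constraints}
\ell\le b\le N\le k,\qquad \ell\le d\le k,\qquad (N-b)/d\le b/\ell.
\end{equation}
Let $K=k+2b$ and $H=\lceil7F^2(1-\alpha)^{-3}\rceil\,b$.

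There are $K$ \emph{gates} $u\in[K]$, split uniformly at random into sets $\cR,\cV_0,\cV_1$ of sizes $k,b,b$. Each gate $u$ has an \emph{inlet} $u^-$, an \emph{outlet} $u^+$, and independent uniform secret indices $a_u\in[d]$ and $j_u\in[\ell]$. There are two nodes $t_0,t_1$, and the target is always $t_0$. The graph $G$ has the following parts.
\begin{itemize}
\item \emph{Incoming side.} There are nodes $y_1,\dots,y_d$. If $a\ne a_u$, then the $u$-th child of $y_a$ is $u$, and the $a$-th parent of $u$ is $y_a$. If $a=a_u$, both of these entries are $u^-$, so that $y_a\to u^-\to u$.
\item \emph{Basins.} A \emph{heavy} gate $u$ has a \emph{basin} of $H$ further nodes, each with the single child $u^-$. In $G$, the heavy gates are those of $\cR$.
\item \emph{Outgoing side.} There are nodes $z_1,\dots,z_\ell$ with self-loops, which are listed last. If $j\ne j_u$, then the $j$-th child of $u$ is $z_j$, and the $u$-th parent of $z_j$ is $u$. The $u$-th parent of $z_{j_u}$ is $u^+$. The $j_u$-th child of $u$ is $u^+$ if $u\in\cR$, and is $t_\iota$ if $u\in\cV_\iota$.
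\item \emph{Target lists.} Each $t_\iota$ has $N-b$ further parents of its own, called \emph{fillers}. Its $N$ parents are listed in uniformly random order, and the positions are called \emph{slots}. Every filler also points to each of $d$ common nodes with self-loops. Both $t_\iota$ point to the first of these.
\end{itemize}
The identifiers of $u^-$, of the $i$-th basin node of $u$, and of $u^+$ are $(\mathsf{in},u,a_u,0)$, $(\mathsf{in},u,a_u,i)$, and $(\mathsf{out},u,j_u)$. All other identifiers and list orders are fixed and public.

The graph has $\Theta(kb)$ nodes and $O(kb+kd)$ edges. We will have $kb=\Theta(n)$ and $kd=O(m)$. We add a fixed public component with at most $n$ nodes and $\Theta(m)$ edges.

\begin{lemma}\label{lem:gap}
Consider two graphs of this form, with arbitrary sets of heavy gates but the same number of nodes. Suppose $t_0$ has a heavy parent in the first and none in the second. Then $\pi(t_0)$ is more than $F^2$ times larger in the first.
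\end{lemma}

\begin{proof}
Let $w(v)$ be $\pi(v)$ times the number of nodes, so that $w(v)=\alpha+(1-\alpha)\sum_{u\to v}w(u)/\dout(u)$. A gate that is not heavy has $w(u^-)\le2\alpha$ and $w(u)\le\alpha+\alpha d/K+2\alpha\le4\alpha$. In the second graph, therefore, $w(t_0)\le\alpha+4\alpha b/\ell+\alpha(N-b)/d\le6\alpha b/\ell$. In the first, $w(t_0)\ge(1-\alpha)^3\alpha H/\ell\ge7F^2\alpha b/\ell$.
\end{proof}

Suppose an algorithm estimates $\pi(t_0)$ within a factor $F$ with probability $2/3$. Stop it after $12$ times its worst-case expected number of queries, and compare its output with a threshold. This gives a \emph{test} whose acceptance probabilities in the two cases of Lemma~\ref{lem:gap} differ by at least $1/6$. For given input distributions, we may fix the random string of the test, leaving the jumps random. It suffices to rule out such tests.

\header{Guesses and touches.}
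A local query is an \emph{in-guess} for $(u,a)$ if it is $\parent(u,a)$ or $\child(y_a,u)$, or if its argument has the form $(\mathsf{in},u,a,\cdot)$. It is \emph{correct} if $a=a_u$. \emph{Out-guesses} for $(u,j)$ are defined in the same way, from $\child(u,j)$, $\parent(z_j,u)$, and $(\mathsf{out},u,j)$. A query can \emph{touch} a gate $u$ in three ways:
\begin{itemize}
\item an \emph{in-touch} is a correct in-guess for $u$, or a jump that returns $u^-$ or a basin node of $u$;
\item an \emph{out-touch} is a correct out-guess for $u$, or a jump that returns $u^+$;
\item a \emph{slot-touch} is a parent query at $t_0$ or $t_1$ that returns $u$.
\end{itemize}
Among local queries, only those that touch $u$ depend on which of $\cR,\cV_0,\cV_1$ contains $u$. Only in-touches depend on whether $u$ is heavy. We say that $a_u$ is \emph{cracked} if the first in-touch of $u$ is a guess, and likewise for $j_u$ and out-touches.

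\begin{lemma}\label{lem:guess}
Consider an algorithm with unlimited memory that starts with no knowledge of the secret indices. It makes $q$ queries, each a local query to $G$ or a jump whose distribution over nodes does not depend on these indices. Then the number of cracked $a_u$ is stochastically dominated by $2q/d+\mathrm{Bin}(q,2/d)$. The same holds for the $j_u$, with $\ell$ in place of $d$.
\end{lemma}

\begin{proof}
Until $u$ is in-touched, $a_u$ is uniform, given the answers so far, on the values not yet guessed. At most $2q/d$ gates receive $d/2$ or more in-guesses. A guess for a gate that has so far received fewer cracks its index with conditional probability at most $2/d$. Out-guesses are treated identically.
\end{proof}

\section{Lower Bounds for Equality-Based Algorithms}\label{sec:eq}

\begin{theorem}\label{thm:eq}
Fix $\alpha$ and $F$, and let $n\le m\le n^2$. Consider an equality-based algorithm with $S$ registers that estimates $\pi(t)$ within a factor $F$ with probability at least $2/3$. It makes $\Omega(n/S+n^{1/2}m^{1/4})$ expected queries on some graph with $\Theta(n)$ nodes and $\Theta(m)$ edges.
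\end{theorem}

\begin{proof}
By Fact~\ref{fact:lower}, only the first term needs proof. Set $k=b=\ell=d=N=r:=\lceil\sqrt n\rceil$, and consider a test with $T$ queries.

For $v\in\cV_0$ and $x\in\cR\cup\cV_0$ with $x\neq v$, define a graph $G^{v,x}$ on the nodes of $G$. If $x\in\cV_0$, exchange the slots of $v$ and $x$. If $x\in\cR$, put $x$ in the slot of $v$, make $t_0$ the $j_x$-th child of $x$, and make $v^+$ the $j_v$-th child of $v$. Basins are unchanged. For $x\in\cR$, the test must distinguish $G$ from $G^{v,x}$.

Call the content of a register \emph{listed} if it was returned by a parent query at $t_0$, or is a copy of such a content. A pair of gates $(u,u')$ \emph{meets} if at some time one register holds a listed $u$ and another holds an unlisted $u'$. Each query creates at most $S$ meetings, and copying creates none. So at most $TS$ pairs meet.

Let $\mathcal E$ be the event that one of the following happens in the run on $G$:
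\begin{enumerate}
\item[(a)] $v$ or $x$ is out-touched;
\item[(b)] on a listed $v$ or $x$, a parent query uses an index in $\{a_v,a_x\}$, or a child query uses an index in $\{j_v,j_x\}$.
\end{enumerate}
Run the test on $G$ and on $G^{v,x}$ with the same jumps. Suppose $\mathcal E$ does not occur. By induction, the two runs perform the same operations and hold the same contents, except that listed copies of $v$ and $x$ are exchanged. This lasts up to and including the first step at which a pair in $\{v,x\}^2$ meets. Indeed, the answers correspond outside $\mathcal E$, and only such a meeting can change the equality pattern. If there is no such meeting, the outputs agree.

Choose $v$ uniformly from $\cV_0$, and choose $x$ uniformly either from $\cR$ or from $\cV_0\setminus\{v\}$. Given $G$, these choices are independent of the run on $G$. So in both cases, each of $(v,x)$ and $(x,v)$ meets with probability at most $\beta:=TS/(r(r-1))$.

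Next we bound $\Pr[\mathcal E]$. By Lemma~\ref{lem:guess}, $O(T/r)$ indices are cracked in expectation. A given inlet or outlet is returned by some jump with probability at most $T/r^2$, and listed gates have no basins. Hence (a), and the use of a listed gate's own index in (b), have probability $O(T/r^2)$. For the rest of (b), let $I_u$ be the set of indices used in parent queries on a listed $u$, and let $L_a=|\{u:a_u=a\}|$. Then $\sum_u|I_u|\le T$ and $\E\sum_aL_a^2=O(r)$. By Cauchy--Schwarz,
\[
\Pr[a_x\in I_v]\le\frac{\E\sum_{u\in\cV_0}\sum_{a\in I_u}L_a}{r(r-1)}\le\frac{\sqrt{T\cdot r\,\E\sum_aL_a^2}}{r(r-1)}=O\Big(\frac{\sqrt T}r\Big).
\]
The other combinations are the same. So $\Pr[\mathcal E]=O(\sqrt T/r)$ for $T\le r^2$.

It remains to bound the probability that $(v,v)$ meets. For this, take $x\in\cV_0\setminus\{v\}$. Suppose $(v,v)$ meets on $G$ and $\mathcal E$ does not occur, and consider the first meeting in $\{v,x\}^2$. It is between distinct gates either in the run on $G$ or in the run on $G^{v,x}$. Since $(G^{v,x},v,x)$ has the same law as $(G,v,x)$, the pair $(v,v)$ meets with probability at most $\Pr[\mathcal E]+4\beta$.

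Finally take $x\in\cR$, which is never listed in $G$. The two outputs differ only if $\mathcal E$ occurs or one of $(v,v)$, $(v,x)$ meets. This has probability $O(\sqrt T/r+TS/r^2)$, which must be at least $1/6$. Hence $T=\Omega(n/S)$.
\end{proof}

\section{Lower Bounds for Unrestricted Algorithms}\label{sec:main}

\begin{theorem}\label{thm:main}
Fix $\alpha$ and $F$, and let $n\le m\le n^2$ and $S\ge\log n$. Consider an unrestricted algorithm with $S$ bits that estimates $\pi(t)$ within a factor $F$ with probability at least $2/3$. It makes
\[
\Omega\left(\frac{\min\big(n,(nm)^{3/7}\big)}{S\log n}+n^{1/2}m^{1/4}\right)
\]
expected queries on some graph with $\Theta(n)$ nodes and $\Theta(m)$ edges.
\end{theorem}

\header{Parameters.}
Let $m_0=\min(m,n^{4/3})$, and set
\[
\tau=\lceil(nm_0)^{1/7}\rceil,\qquad k=N=\tau^2,\qquad\ell=\tau,\qquad b=\max(\tau,\lceil n/\tau^2\rceil),\qquad d=\lceil\tau^3/b\rceil.
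\]
Then $\tau^3=O(n)$ and $n\le\tau^4$. It follows that $b,d\in[\tau,\tau^2]$, that $bd\ge\tau^3$, and that~\eqref{eq:constraints} holds. Also $kb=\Theta(n)$ and $kd=O(\tau^7/n)=O(m)$.

By Fact~\ref{fact:lower}, it suffices to prove the bound $\Omega(\tau^3/(S\log n))$. As $\tau^2=O(n^{1/2}m^{1/4})$, the same fact covers $S>\tau/\log n$. Doubling $S$ if necessary, we assume $2\log n\le S\le\tau/\log n$. Consider a test that makes exactly
\[
T=\left\lfloor\frac{\eta\,\tau^3}{S\log n}\right\rfloor
\]
queries, where $\eta>0$ is a small constant. For large $n$ we have $S\tau\le T\le n$. Constants in $O(\cdot)$ below do not depend on $\eta$.

\header{The reference run.}
For $v\in\cV_0\cup\cV_1$, let $G_v$ be $G$ with the needle $v$ made heavy. All these graphs have the same numbers of nodes and edges. Let $\nu\ge kb\ge\tau^3$ be the number of nodes. By Lemma~\ref{lem:gap}, the test must distinguish a uniform $v\in\cV_0$ from a uniform $v\in\cV_1$.

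A jump in $G_v$ is a \emph{basin jump} with probability $(k+1)H/\nu$. It then picks a uniform gate in $\cR\cup\{v\}$ and a uniform node of its basin. Otherwise it picks a uniform node outside the basins. The \emph{reference oracle} answers jumps in the same way, except that basin jumps pick their gate from $\cR$. It answers local queries according to $G$. The \emph{reference run} is the run of the test on this oracle.

Fix $\iota\in\{0,1\}$. We will show that, for a uniform $v\in\cV_\iota$,
\begin{equation}\label{eq:goal}
\big|\Pr[\text{the test accepts }G_v]-\Pr[\text{the reference run accepts}]\big|=O(\sqrt\eta)+o(1).
\end{equation}
Using this for both values of $\iota$, with $\eta$ small, proves the theorem.

\subsection{Marks, Phases, and Epochs}

Given $G$, choose independent uniform subsets $\cA\subseteq\cV_\iota$ and $\cB\subseteq\cR$, each of size $\tau$. The gates of $\cM=\cA\cup\cB$ are \emph{marked}. The marks do not affect the run.

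Cut time into \emph{phases} of $S\tau$ steps. The \emph{cache} $\cC$ is the set of marked gates touched so far in the current phase. For each of them, it also records whether the gate is in $\cA$ or in $\cB$, and its slot if it is in $\cA$. An \emph{epoch} ends after each step that touches a marked gate outside the cache, after each step whose number is a multiple of $\tau$, and after step $T$. The \emph{configuration} at an epoch boundary is $\kappa=(s,\sigma,\cC)$, where $s$ is the step number and $\sigma$ is the state.

A phase is \emph{quiet} if at most $c_1S$ marked gates are touched in it and at most $c_1S$ gates of $\cR$ are out-touched in it. Here $c_1$ is a large constant. If all phases are quiet, the number of epochs is at most $\lceil T/\tau\rceil+c_1S\lceil T/(S\tau)\rceil=O(T/\tau)$.

\begin{lemma}\label{lem:quiet}
With probability $1-O(n^{-3})$, all phases of the reference run are quiet.
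\end{lemma}

\begin{proof}
First fix a phase and a state, independently of $G$ and the marks, and run the phase from that state. Every gate to be counted has a first touch of the relevant kind, which is a jump, a guess, or a slot-touch.

A jump in-touches a marked gate or returns an outlet with probability at most $\tau/k+(2\tau+K)/\nu=O(1/\tau)$. A first touch by a guess cracks an index, so Lemma~\ref{lem:guess} applies, with $d,\ell\ge\tau$. The slots of $\cA$ form a uniform $\tau$-subset of the $N$ slots of $t_\iota$, and at most $S\tau\le N/2$ slots are read. So each newly read slot holds a marked gate with conditional probability at most $2\tau/N=2/\tau$.

Each of these counts is thus dominated by $O(S)+\mathrm{Bin}(S\tau,O(1/\tau))$. For large $c_1$, the phase fails to be quiet with probability at most $2^{-3S}$.

In the actual run, the initial state of a phase depends on $G$, but the jumps in the phase are fresh. A union bound over $2^S$ states and at most $n$ phases gives failure probability $n2^{-2S}\le n^{-3}$.
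\end{proof}

\subsection{The Sensitivity of an Epoch}

Let $\Gamma$ consist of the set $\cM$, the set of slots occupied by $\cA$, the parts and slots of all unmarked gates, the slots of the fillers, and all secret indices. It omits only which marked gate plays which role. By symmetry, given $\Gamma$, the set $\cA$ is a uniform $\tau$-subset of $\cM$.

Take a configuration $\kappa=(s,\sigma,\cC)$ and a marked gate $v$ that is either outside $\cC$ or recorded as a member of $\cA$. Consider the experiment that runs the test from $(s,\sigma)$ until the next multiple of $\tau$, or until $T$, under these rules.
\begin{enumerate}
\item In-touches of $v$ are answered as if $v$ were heavy, and the experiment continues.
\item A basin jump draws one of $k$ equally likely symbols. These are the gates of $\cR\setminus\cM$, the gates that $\cC$ records as members of $\cB$, and one \emph{blank} for each remaining member of $\cB$. A blank stops the experiment.
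\item Any other step that would touch a gate of $\cM\setminus\cC$ stops the experiment. All remaining steps are answered as by the reference oracle.
\end{enumerate}
A stopping step is not executed. The \emph{outcome} consists of the final step number, the final state, and the reason for ending. The reason is the time limit, a local query, a blank, or the node drawn by a jump outside the basins. There are $2^{O(S)}$ possible outcomes.

Let $P_{\kappa,v}$ be the law of the outcome. Let $Q_{\kappa,v}$ be its law when $v$ is added in Rule 2 as a $(k+1)$-st symbol. The \emph{sensitivity} is
\[
J(\kappa,v)=h^2(P_{\kappa,v},Q_{\kappa,v}).
\]
We use two properties. First, the experiments can be coupled to agree unless $v$ is drawn, so
\begin{equation}\label{eq:trivial}
J(\kappa,v)\le\frac{\tau}{k+1}\le\frac1\tau.
\end{equation}
Second, \emph{$J(\kappa,v)$ is determined by $\Gamma$, $\kappa$, and $v$}. Indeed, $\Gamma$ and $\cC$ tell us whether a step stops the experiment, and they determine the answer distribution of every step that does not. In particular, reading a slot of $\cA$ that is not recorded in $\cC$ stops the experiment, whichever gate it holds.

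Let $\kappa_1,\kappa_2,\dots$ be the configurations at which the epochs of the reference run start, with caches $\cC_1,\cC_2,\dots$. Define
\[
\Phi_{\cA}=\frac1\tau\,\E\sum_e\sum_{v\in\cA}J(\kappa_e,v),
\qquad
\Phi_{\cB}=\frac1\tau\,\E\sum_e\sum_{v\in\cB\setminus\cC_e}J(\kappa_e,v).
\]
The next three lemmas bound the left side of~\eqref{eq:goal} by $\Phi_{\cA}$, then $\Phi_{\cA}$ by $\Phi_{\cB}$, and finally $\Phi_{\cB}$ itself.

\begin{lemma}\label{lem:step1}
The left side of~\eqref{eq:goal} is $O\big(\sqrt{\Phi_{\cA}+T/\tau^3}\big)$.
\end{lemma}

\begin{proof}
Choose $v$ uniformly from $\cA$. Given $G$, it is uniform in $\cV_\iota$ and independent of the reference run. Basin jumps in that run never pick $v$. By Lemma~\ref{lem:guess}, the probability that the reference run in-touches $v$ is therefore at most
\begin{equation}\label{eq:intouch}
\frac{4T}{bd}+\frac T\nu\le\frac{5T}{\tau^3}.
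\end{equation}

Now fix $G$, the marks, and $v$. We define two Markov chains on configurations, each of which stays put after step $T$. The first follows the reference run, but moves to a special absorbing state if $v$ is in-touched. The second follows the run on $G_v$, where in-touches of $v$ neither end an epoch nor enter the cache.

A transition of the second chain from $\kappa$ is obtained by drawing an outcome from $Q_{\kappa,v}$ and then \emph{completing} it. This means executing the stopping step, if any, and updating the cache. A blank is executed by picking a uniform gate of $\cB\setminus\cC$ and a uniform node of its basin. The stopping step is never an in-touch of $v$, so completion is the same map for both oracles.

Completing an outcome of $P_{\kappa,v}$ agrees with a transition of the first chain unless that transition is absorbing. Let $\beta(\kappa)$ be the probability of absorption. By the triangle inequality, the two transitions from $\kappa$ have squared Hellinger distance at most $2\beta(\kappa)+2J(\kappa,v)$.

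Sum this along the first chain and take expectations. The $\beta$ terms add up to the probability that $v$ is ever in-touched. The $J$ terms add up to at most $\E\sum_eJ(\kappa_e,v)$. Lemma~\ref{lem:chain} now bounds the distance between the two chains. That distance also bounds the probability of absorption, since the second chain is never absorbed. So the acceptance probabilities differ by at most twice that distance. Averaging over $G$, the marks, and $v$, with Jensen's inequality and~\eqref{eq:intouch}, finishes the proof.
\end{proof}

\begin{lemma}\label{lem:step2}
$\Phi_{\cA}\le2\Phi_{\cB}+O(TS\log n/\tau^3)+o(1)$.
\end{lemma}

\begin{proof}
Condition on $\Gamma$, and fix a configuration $\kappa=(s,\sigma,\cC)$ that is possible given $\Gamma$ and has $|\cC|\le c_1S$. We do not condition on $\kappa$ occurring. Put $x_v=\tau J(\kappa,v)$ for $v\in\cM\setminus\cC$, and $x_v=0$ for $v\in\cC$. By the two properties of $J$, these are fixed numbers in $[0,1]$.

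Let $X=\sum_{v\in\cA}x_v$ and $Y=\sum_{v\in\cB}x_v$. Since $\cA$ is a uniform half of $\cM$, the mean of $X$ is the constant $\mu=(X+Y)/2$. Hoeffding's comparison of sampling with and without replacement~\cite[Theorem 4]{Hoe63} gives $\E e^{X/2}\le e^{(\sqrt e-1)\mu}\le e^{2\mu/3}$. Therefore, for every $z>0$,
\[
\Pr[X\ge2Y+3z]=\Pr[X\ge4\mu/3+z]\le e^{-z/2}.
\]

There are $2^{O(S\log n)}$ such configurations. Take $z$ to be a large constant times $S\log n$. Then, with probability $1-O(n^{-3})$, all of them satisfy
\[
\sum_{v\in\cA\setminus\cC}J(\kappa,v)\le2\sum_{v\in\cB\setminus\cC}J(\kappa,v)+O\Big(\frac{S\log n}\tau\Big).
\]
If all phases are quiet, this applies to every $\kappa_e$. By~\eqref{eq:trivial}, the gates of $\cA\cap\cC_e$ add at most $c_1S/\tau$. Sum over the $O(T/\tau)$ epochs and divide by $\tau$. The exceptional events have probability $O(n^{-3})$ by Lemma~\ref{lem:quiet}, and there are never more than $T\le n$ epochs. So these events contribute $o(1)$.
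\end{proof}

\begin{lemma}\label{lem:step3}
$\Phi_{\cB}=O(TS/\tau^3)+o(1)$.
\end{lemma}

\begin{proof}
Choose $v$ uniformly from $\cB$, so that $\Phi_{\cB}=\E\sum_{e:v\notin\cC_e}J(\kappa_e,v)$. Let $\cB'=\cB\setminus\{v\}$. Given $G$, $\cA$, and $\cB'$, the gate $v$ is uniform in $\cR\setminus\cB'$ and independent of the reference run.

Define \emph{coarse} epochs as before, but with only $\cA\cup\cB'$ marked. Let $\kappa'_1,\kappa'_2,\dots$ be their starting configurations, which do not depend on $v$. Every coarse boundary is an epoch boundary. Conversely, if $v\notin\cC_e$, then $v$ has not been touched in the current phase, so $\kappa_e$ is one of the $\kappa'_f$. Since $|\cR\setminus\cB'|\ge k/2$,
\begin{equation}\label{eq:coarse}
\Phi_{\cB}\le\frac2k\,\E\sum_f\sum_{v\in\cR\setminus\cB'}J(\kappa'_f,v).
\end{equation}
In each term, $J$ is defined using the marks $\cA\cup\cB'\cup\{v\}$.

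Fix $G$, $\cA$, $\cB'$, and a coarse configuration $\kappa$ with cache $\cC$. We define a single experiment that serves for all $v$. Run the coarse epoch from $\kappa$, but let basin jumps draw from the $k+1$ symbols $\cR\cup\{*\}$. Treat $*$ and the gates of $\cB'\setminus\cC$ as blanks, and record the outcome as before. Let $Q'$ be its law, and let $P'_v$ be its law when $v$ is removed from the alphabet.

We may draw one symbol for each of $\tau$ steps in advance. The outcome is then a randomized function of these symbols with $2^{O(S)}$ values. By Lemma~\ref{lem:level},
\begin{equation}\label{eq:level}
\sum_{v\in\cR\setminus\cB'}h^2(P'_v,Q')=O(S).
\end{equation}

The experiments for $Q'$ and $Q_{\kappa,v}$ have the same nonblank symbols. They also have the same number of blanks, because $|\cB'\setminus\cC|+1=|\cB\setminus\cC|$. Both treat $v$ as heavy, and $v$ has no slot. Their only difference is that the second one stops at an out-touch of $v$. The same holds for $P'_v$ and $P_{\kappa,v}$.

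Let $o_v$ be the probability that the experiment for $Q'$ out-touches $v$. The experiment for $P'_v$ is that for $Q'$ conditioned on $v$ not being among the $\tau$ symbols, an event of probability at least $1/2$. So it out-touches $v$ with probability at most $2o_v$. The triangle inequality gives
\begin{equation}\label{eq:triangle}
J(\kappa,v)\le3\big(2o_v+h^2(P'_v,Q')+o_v\big).
\end{equation}

The experiment for $Q'$ is a coarse reference epoch with an extra independent chance of stopping at each basin jump. Hence $\sum_vo_v$ is at most the expected number of gates of $\cR$ out-touched in the coarse reference epoch from $\kappa$. Let $Z_f$ be the number of such gates in the $f$-th coarse epoch. Combining~\eqref{eq:coarse}--\eqref{eq:triangle},
\[
\Phi_{\cB}\le\frac2k\,\E\sum_f\big(O(S)+9Z_f\big).
\]
If all phases are quiet, there are $O(T/\tau)$ terms, and each has $Z_f\le c_1S$. Otherwise the sum is $O(TS)=O(n^2)$. Lemma~\ref{lem:quiet} and $k=\tau^2$ give the claim.
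\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Lemmas~\ref{lem:step2} and~\ref{lem:step3} give $\Phi_{\cA}=O(TS\log n/\tau^3)+o(1)=O(\eta)+o(1)$. Lemma~\ref{lem:step1} then gives~\eqref{eq:goal}. For small $\eta$ and large $n$, the acceptance probabilities for $v\in\cV_0$ and $v\in\cV_1$ differ by less than $1/6$. So no test with $T$ queries exists. The theorem follows because $\tau^3\ge\min(n,(nm)^{3/7})$.
\end{proof}

\header{Remark.}
The threshold $m=n^{4/3}$ comes from the fillers. The proof spreads $\tau$ marked gates over $\tau^2$ slots, so that new marked gates are read rarely. The fillers in the other slots need many outgoing edges to keep $\pi(t_0)$ small. The instances of Section~\ref{sec:eq} have no fillers and need only $O(n)$ edges. We conjecture that they require $TS=\widetilde\Omega(n)$ for unrestricted algorithms as well.

\appendix
\section{Deferred Proofs}\label{sec:deferred}

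\begin{proof}[Proof of Lemma~\ref{lem:chain}]
Assume $\delta\le1$, and work under the first chain. Let $Y_i=\sqrt{K'(X_{i-1},X_i)/K(X_{i-1},X_i)}$ and $Z_i=Y_1\cdots Y_i$. Let $h_i^2$ be the squared Hellinger distance between the kernels at $X_{i-1}$. Given the past, $\E Y_i=1-h_i^2$ and $\E(Y_i-1)^2\le2h_i^2$.

Let $\theta$ be the first $i$ with $Z_i>2$, or $L$ if there is none. Split $Z_\theta-1=\sum_{i\le\theta}Z_{i-1}(Y_i-1)$ into its martingale part and its drift. The first has second moment at most $8\delta$, and the second has expected absolute value at most $2\delta$. So $\E|Z_\theta-1|\le\sqrt{8\delta}+2\delta\le5\sqrt\delta$.

The total variation distance equals $\E\max(0,1-Z_L^2)$. If $Z_\theta>2$, the integrand is at most $1\le|Z_\theta-1|$. Otherwise $\theta=L$, and it is at most $2|Z_\theta-1|$. The bound $10\sqrt\delta$ follows.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:level}]
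On a uniform input, let $\xi_v$ indicate that $v$ occurs, and let $p=\E\xi_v\le1/2$. For a value $o$ with $Q(o)>0$, put $g_v(o)=\E[\xi_v\mid o]-p$. Since $P_v$ is the law conditioned on $\xi_v=0$, we have $P_v(o)/Q(o)=1-g_v(o)/(1-p)$. Using $|1-\sqrt x|\le|1-x|$,
\[
h^2(P_v,Q)\le2\sum_oQ(o)\,g_v(o)^2.
\]

The $\xi_v$ are occupancy indicators of a balls-and-bins experiment, so they are negatively associated~\cite{DR98}. Split a real vector $\lambda$ into its positive and negative parts. Cauchy--Schwarz, negative association, and Hoeffding's lemma give $\E\exp\big(\sum_v\lambda_v(\xi_v-p)\big)\le\exp(\|\lambda\|^2/4)$. By Jensen's inequality, the left side is at least $Q(o)\exp\langle\lambda,g(o)\rangle$. Taking $\lambda=2g(o)$ yields $\|g(o)\|^2\le\ln(1/Q(o))$. Therefore
\[
\sum_vh^2(P_v,Q)\le2\sum_oQ(o)\ln\frac1{Q(o)}\le2L.\qedhere
\]
\end{proof}

\end{document}
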